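\documentclass[10pt,a4paper,oneside,leqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\TT}{\mathbf{T}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\nor}{\mathrm{nor}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Canonical signs by counting boxes]{Canonical signs in DT theory of toric Calabi-Yau 4-folds by counting boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monavari showed that his signed square roots of the vertex and edge terms of a toric Calabi-Yau 4-fold do not depend on the coordinate axis used to define them. We give a short proof of this theorem for points, curves and edges, in which one elementary count of boxes replaces all the inductions on plane and solid partitions.
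\end{abstract}

\maketitle

\section{Introduction}

\subsection{DT theory of Calabi-Yau 4-folds}
Sheaf counting on a Calabi-Yau 4-fold $X$ goes back to Cao-Leung \cite{CL}, and rests on the virtual classes of Borisov-Joyce \cite{BJ} and Oh-Thomas \cite{OT}. These classes require an orientation of the moduli space. When a torus acts, the orientation enters the localization formula of \cite{OT} as one sign for each fixed component.

\subsection{Hilbert schemes of toric CY 4-folds}
Suppose that $X$ is toric, with Calabi-Yau torus $\TT=\{t_1t_2t_3t_4=1\}$. A fixed point of the Hilbert scheme $\Hilb^n(X,\beta)$ consists of a solid partition for each vertex of the toric polytope and a plane partition for each edge. Its virtual tangent space is a sum of vertex and edge terms \cite{CK}. To compute with it, one needs for each term a \emph{square root}, that is, a class $\sv$ such that the term equals $\sv+\ol{\sv}$, together with a sign.

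Extending \cite{NP,CKM}, Monavari \cite{Mon} wrote down square roots $\sv^i$ and signs $(-1)^{\sigma_i}$, both of which single out an axis $x_i$. His main theorem says that they are \emph{canonical}:
\[
(-1)^{\sigma_i}\,e^\TT(-\sv^i)\quad\text{is independent of } i.
\]
We prove all three parts of this theorem, for
\begin{itemize}
\item finite solid partitions (Theorem \ref{thm: points}, which is \cite[Thm.~2.8]{Mon}),
\item solid partitions with up to four legs (Theorem \ref{thm: curves}, which is \cite[Thm.~2.14]{Mon}),
\item edges with any normal bundle (Theorem \ref{thm: edge}, which is \cite[Thm.~2.17]{Mon}).
\end{itemize}
We also prove that the square roots have no fixed part, so that their Euler classes make sense, and we obtain the $K$-theoretic and elliptic versions. The conjectures of \cite{Mon} that these signs come from an orientation are a separate matter, which we do not address.

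The idea is the following. Let $Z_\pi$ be the character of a finite partition $\pi$. The coefficient of $t^w$ in $Z_\pi\ol{Z_\pi}$ counts pairs of boxes with difference $w$. If $w\geq 0$, this is just the number of boxes $\mu\geq w$, because the second box $\mu-w$ automatically belongs to $\pi$. The entries of every exponent $w$ relevant to the theorem differ from each other by at most $1$, so that $w\geq0$ or $-w\geq 0$. Hence the quantities to be computed, which look quadratic in $\pi$, are counts of single boxes. Lemma \ref{lemma: count} evaluates all of them at once.

\subsection{Relation to earlier work}
The proof in \cite{Mon} contains three inductions on the number of boxes, whose steps are evaluated as sums of Kronecker symbols. One, due to Nekrasov-Piazzalunga \cite[Sec.~2.4]{NP}, shows that the point term has no fixed part; the other two compare the signs for points and for edges. The edge case also quotes a property of the 3-fold vertex from \cite{MNOP}. Lemma \ref{lemma: count} replaces these four ingredients, and our proofs use no outside result. The formal reductions around the lemma are Monavari's: the use of identity \eqref{eqn: sign}, the truncation of the legs, and the operator $\Gamma$ and class $W$ of Section \ref{sec: edge}. We give them in full, including the computation for legs that is only indicated in \cite{Mon}.

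The observation behind Lemma \ref{lemma: count} has close relatives. The inductive steps of \cite{NP,Mon} already show that a new box interacts only with the boxes below it. Behrend-Fantechi \cite[Sec.~4]{BF} treat the weights $w\geq 0$ and $w<0$ separately to show that the fixed points of the Calabi-Yau torus on $\Hilb^n(\BC^3)$ are isolated. Closest to the lemma is the computation of fixed parts of Ext groups by Kool-Rennemo \cite[Sec.~4.2]{KR}, which is a cohomological counterpart of its case $A=\{1,2,3\}$. They use it to derive the sign for points from Oh-Thomas localization, and they refer to \cite{Mon} for the symmetry in the four axes.

Other comparisons of square roots are due to Kimura-Noshita \cite[App.~B]{KN}, for partitions lying in a hyperplane, and to Liu \cite[Sec.~3.2]{Liu}, for partitions with empty fourth leg. Nekrasov-Piazzalunga \cite{NP2} take symmetry in the axes as the guiding principle for a vertex with more general asymptotics.

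\section{Hilbert schemes of toric Calabi-Yau 4-folds}

\subsection{Partitions}\label{sec: partitions}
Let $I$ be a finite set of indices, and order $\BZ^I$ coordinatewise. A \emph{partition} is a set of \emph{boxes} $\pi\subset\BZ^I_{\geq0}$ such that $\mu\in\pi$ and $0\leq\nu\leq\mu$ imply $\nu\in\pi$. It is called \emph{plane} if $|I|=3$ and \emph{solid} if $|I|=4$. Its character is $Z_\pi=\sum_{\mu\in\pi}t^\mu$. For finite $\pi$ and nonempty $M\subset I$, let
\[
n_M=n_M(\pi)=\#\{\mu\in\pi : \text{the smallest coordinate of $\mu$ occurs exactly at the indices in $M$}\}.
\]
For instance, in a solid partition $n_{123}$ counts the boxes with $\mu_1=\mu_2=\mu_3<\mu_4$.

In this subsection the variables $t_i$, $i\in I$, are independent. A bar denotes the involution $t_i\mapsto t_i^{-1}$. For $A\subset I$ put
\[
t_A=\prod_{a\in A}t_a,\qquad P_A=\prod_{a\in A}(1-t_a)=(-1)^{|A|}\,t_A\ol{P_A},\qquad \kappa=t_I.
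\]
For a Laurent polynomial $F$, let $F^+$ be the sum of the coefficients of the monomials $\kappa^n$ with $n\geq0$, and let $F^-$ be the same sum over $n<0$. Directly from the definitions,
\begin{equation}\label{eqn: plus minus}
F^-=(\kappa^{-1}\ol F)^+,\qquad Z_\pi^+=n_I,\qquad Z_\pi^-=0 .
\end{equation}

\begin{lemma}\label{lemma: count}
Let $\pi$ be a finite partition, let $I=A\sqcup B\sqcup C$ with $A\neq\varnothing$, and let $F=t_B^{-1}\ol{P_A}Z_\pi\ol{Z_\pi}$. Then
\[
F^+=\sum_{A\subset M\subset A\cup C}n_M,\qquad\qquad F^-=(-1)^{|A|}\sum_{A\subset M\subset A\cup B}n_M .
\]
\end{lemma}

\begin{proof}
Write $c_w$ for the coefficient of $t^w$. For $w\geq0$, the definition of a partition gives
\[
c_w(Z_\pi\ol{Z_\pi})=\#\{\mu\in\pi:\mu-w\in\pi\}=\#\{\mu\in\pi:\mu\geq w\}.
\]
Multiplication by $1-t_a^{-1}$ replaces $c_w$ by $c_w-c_{w+e_a}$, where $e_a$ is the $a$-th unit vector. It therefore turns the condition $\mu_a\geq w_a$ into $\mu_a=w_a$. So for $n\geq0$ the coefficient of $\kappa^n$ in $F$ counts the boxes whose coordinates are $=n$ on $A$, $>n$ on $B$ and $\geq n$ on $C$. Summing over $n$ gives the first formula. The second follows from the first by \eqref{eqn: plus minus}, as $\kappa^{-1}\ol F=(-1)^{|A|}\,t_C^{-1}\ol{P_A}Z_\pi\ol{Z_\pi}$.
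\end{proof}

\subsection{The vertex formalism}
Vertex and edge terms belong to the representation ring
\[
R=K^0_\TT(\mathrm{pt})=\BZ[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1},t_4^{\pm1}]/(t_1t_2t_3t_4-1).
\]
For $F\in R$, let $\rk F$ be the sum of its coefficients and $F^\fix\in\BZ$ the coefficient of the trivial character. We call $F$ \emph{$\TT$-movable} if $F^\fix=0$. The Euler class $e^\TT$ is the homomorphism from the additive group of movable classes to the multiplicative group of $\BQ(s_1,s_2,s_3)$ that sends a nontrivial character $t^\mu$ to $\sum_a\mu_as_a$, where $s_4=-s_1-s_2-s_3$.

For every $U\in R$ the class $U-\ol U$ is movable. Since $e^\TT(t^{-\mu})=-e^\TT(t^\mu)$, we have
\begin{equation}\label{eqn: sign}
e^\TT(U-\ol U)=(-1)^{\rk U-U^\fix}.
\end{equation}

For $\{i,j,k,l\}=\{1,2,3,4\}$ we abbreviate $p_i=\ol{P_{jkl}}$ and $q=\ol{P_{1234}}$. In $R$ these satisfy
\begin{equation}\label{eqn: p and q}
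\ol{p_i}=-t_i^{-1}p_i,\qquad p_i+\ol{p_i}=q=\ol q .
\end{equation}

\subsection{The vertex term: points}\label{sec: points}
For a finite solid partition $\pi$ and $\{i,j,k,l\}=\{1,2,3,4\}$, the square root and sign rule of \cite{Mon} are
\[
\sv^i_\pi=Z_\pi-p_iZ_\pi\ol{Z_\pi},\qquad \sigma_i(\pi)=|\pi|+n_{jkl}(\pi).
\]
We use Section \ref{sec: partitions} with $I=\{1,2,3,4\}$. The monomials that become trivial on $\TT$ are the powers of $\kappa$, so the image in $R$ of a Laurent polynomial $F$ has $F^\fix=F^++F^-$.

\begin{lemma}[{\cite[Sec.~2.4.1]{NP}}]\label{lemma: points}
The class $\sv^i_\pi$ is $\TT$-movable.
\end{lemma}

\begin{proof}
Lemma \ref{lemma: count} with $(A,B,C)=(\{j,k,l\},\varnothing,\{i\})$ gives
\[
(p_iZ_\pi\ol{Z_\pi})^\fix=(n_{jkl}+n_{1234})-n_{jkl}=Z_\pi^\fix. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm: points}
For every finite solid partition $\pi$, the class $(-1)^{\sigma_i(\pi)}e^\TT(-\sv^i_\pi)$ is independent of $i\in\{1,2,3,4\}$.
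\end{theorem}

\begin{proof}
After relabelling the axes, it is enough to compare $i=4$ with $i=3$. In $R$ we have
\[
\sv^4_\pi-\sv^3_\pi=(t_3^{-1}-t_4^{-1})\ol{P_{12}}Z_\pi\ol{Z_\pi}=U-\ol U,\qquad U=t_3^{-1}\ol{P_{12}}Z_\pi\ol{Z_\pi}.
\]
The factor $\ol{P_{12}}$ forces $\rk U=0$. Lemma \ref{lemma: count} with $(A,B,C)=(\{1,2\},\{3\},\{4\})$ gives
\[
U^\fix=(n_{12}+n_{124})+(n_{12}+n_{123})\equiv\sigma_4(\pi)-\sigma_3(\pi)\pmod 2.
\]
Now apply \eqref{eqn: sign}.
\end{proof}

\subsection{The vertex term: curves}
Let $\pi$ be a solid partition whose asymptotics along the four axes are finite, possibly empty, plane partitions $\lambda_1,\dots,\lambda_4$. Thus $\pi$ is the union of four \emph{legs} and finitely many further boxes, the $a$-th leg being the product of $\lambda_a$ with $\BZ_{\geq0}$ in the direction $x_a$. Let $r\geq0$ bound all coordinates of these further boxes and of the boxes of the $\lambda_a$. The definitions in \cite{Mon} involve a cut-off $N\gg0$; we may take any $N>2r$.

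Let $\pi^\nor$ and $\pi_a$ be the intersections of $\pi$ and of its $a$-th leg with $[0,N]^4$, and let $K$ and $K_a$ be their characters. In the fraction field of $R$, the characters of the $a$-th leg and of its tail are
\[
L_a=\frac{Z_{\lambda_a}}{1-t_a},\qquad T_a=t_a^{N+1}L_a,
\]
and we have
\begin{equation}\label{eqn: cut}
Z_\pi=K+\sum_aT_a,\qquad L_a=K_a+T_a .
\end{equation}
For $\{i,j,k,l\}=\{1,2,3,4\}$ put $\sff^i_{\lambda_j}=-Z_{\lambda_j}+\ol{P_{kl}}Z_{\lambda_j}\ol{Z_{\lambda_j}}$. The two square roots of \cite{Mon} are\footnote{In \cite{Mon} the factor $p_i$ of $C^i_\pi$ is printed as $\ol{P_{123}}$, which is its value for $i=4$. The decomposition of $\sv^i_\pi$ that introduces $C^i_\pi$ there requires $p_i$.}
\begin{align*}
\sv^i_\pi&=Z_\pi-p_iZ_\pi\ol{Z_\pi}+\sum_{j\neq i}\frac{\sff^i_{\lambda_j}}{1-t_j}
+\frac{-Z_{\lambda_i}+p_i(\ol{Z_\pi}Z_{\lambda_i}-Z_\pi\ol{Z_{\lambda_i}})}{1-t_i}
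+\frac{p_iZ_{\lambda_i}\ol{Z_{\lambda_i}}}{(1-t_i)^2},\\
{\sv^i_\pi}'&=\sv^i_\pi-C^i_\pi+\ol{C^i_\pi},\qquad\text{where}\quad
C^i_\pi=p_iK_i\Big(\ol K-\ol{K_i}+\sum_{a\neq i}\ol{T_a}\Big)\in R .
\end{align*}
The next lemma says that the tails have no effect on signs.

\begin{lemma}\label{lemma: curves}
There are $H,U_1,\dots,U_4\in R$, each of rank zero and $\TT$-movable, such that for every $i$
\[
{\sv^i_\pi}'=\sv^i_{\pi^\nor}-\sum_a\sv^i_{\pi_a}-\ol H-(U_i-\ol{U_i}).
\]
In particular, ${\sv^i_\pi}'$ and $\sv^i_\pi$ lie in $R$ and are $\TT$-movable.
\end{lemma}

\begin{proof}
We have $\sff^i_{\lambda_j}/(1-t_j)=-L_j+p_iL_j\ol{L_j}$, and $p_i\ol{Z_{\lambda_i}}/(1-t_i)=\ol{p_i}\,\ol{L_i}$ by \eqref{eqn: p and q}. Also $C^i_\pi=p_iK_i(\ol{Z_\pi}-\ol{L_i})$ by \eqref{eqn: cut}. The definition therefore reads
\[
{\sv^i_\pi}'=Z_\pi-\sum_aL_a-p_i\Big(Z_\pi\ol{Z_\pi}-\sum_aL_a\ol{L_a}\Big)+D-\ol D,\qquad D=p_iT_i(\ol{Z_\pi}-\ol{L_i}).
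\]
Put $S_{aa}=T_a(\ol K-\ol{K_a})$, and $S_{ab}=T_a\ol{T_b}$ for $a<b$. By \eqref{eqn: cut} we have $Z_\pi-\sum_aL_a=K-\sum_aK_a$ and
\begin{gather*}
Z_\pi\ol{Z_\pi}-\sum_aL_a\ol{L_a}=K\ol K-\sum_aK_a\ol{K_a}+\sum_{a\leq b}(S_{ab}+\ol{S_{ab}}),\\
D=p_i\Big(\sum_{b\geq i}S_{ib}+\sum_{a<i}\ol{S_{ai}}\Big).
\end{gather*}
Collecting terms with \eqref{eqn: p and q}, we find
\[
{\sv^i_\pi}'=\sv^i_{\pi^\nor}-\sum_a\sv^i_{\pi_a}-\sum_{a\leq b}(x_{ab}S_{ab}+y_{ab}\ol{S_{ab}}),\qquad
(x_{ab},y_{ab})=\begin{cases}(0,q)&a=i,\\(q,0)&a<b=i,\\(p_i,p_i)&a,b\neq i.\end{cases}
\]
In each case $y_{ab}=q-\ol{x_{ab}}$. So the required identity holds with $H=\sum_{a\leq b}qS_{ab}$ and $U_i=\sum_{a\leq b}x_{ab}S_{ab}$.

In each nonzero summand of $H$ or $U_i$, the factor $q$ or $p_i$ cancels the denominators of $S_{ab}$ and leaves
\[
-t_a^N\,Z_{\lambda_a}\,\ol{P_J}\,\ol G,\qquad J\neq\varnothing,\quad a\notin J,
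\]
where $G=K-K_a$ if $a=b$ and $G=t_b^{N+1}Z_{\lambda_b}$ if $a<b$. This has rank zero because $J\neq\varnothing$. Moreover $G$ is a polynomial of degree at most $r$ in $t_a$. So in every monomial of the summand the exponent of $t_a$ is at least $N-r>r$, while the other exponents are at most $r$. No such monomial is trivial on $\TT$. The last assertion follows from Lemma \ref{lemma: points}.
\end{proof}

The sign rule of \cite{Mon} for ${\sv^i_\pi}'$ is $|\pi|+n_{jkl}(\pi)$, with both counts renormalized by subtracting those of the four legs. In other words, each box of $\pi$ is counted with weight $1-\#\{\text{legs containing it}\}$. This weight vanishes outside $[0,N]^4$, so
\begin{equation}\label{eqn: sign curves}
\sigma_i(\pi)=\sigma_i(\pi^\nor)-\sum_a\sigma_i(\pi_a).
\end{equation}

\begin{theorem}\label{thm: curves}
For every solid partition $\pi$ with finite asymptotics, the class $(-1)^{\sigma_i(\pi)}e^\TT(-{\sv^i_\pi}')$ is independent of $i\in\{1,2,3,4\}$.
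\end{theorem}

\begin{proof}
By Lemma \ref{lemma: curves}, \eqref{eqn: sign} and \eqref{eqn: sign curves}, the class equals
\[
e^\TT(\ol H)\cdot\frac{(-1)^{\sigma_i(\pi^\nor)}e^\TT(-\sv^i_{\pi^\nor})}{\prod_a(-1)^{\sigma_i(\pi_a)}e^\TT(-\sv^i_{\pi_a})},
\]
which is independent of $i$ by Theorem \ref{thm: points}.
\end{proof}

\subsection{The edge term}\label{sec: edge}
Consider an invariant line in the direction $x_1$ with normal bundle $\oO(m_2)\oplus\oO(m_3)\oplus\oO(m_4)$. The entries of $\mathbf m=(m_2,m_3,m_4)$ add up to $-2$. We now use Section \ref{sec: partitions} with $I=\{2,3,4\}$. Eliminating $t_1$ identifies $R$ with the Laurent polynomial ring in $t_2,t_3,t_4$, and then $\kappa=t_2t_3t_4=t_1^{-1}$. Define an additive map $\Gamma\colon R\to R$ by
\[
\Gamma(F)=\frac{t_1^{-1}F(t_2,t_3,t_4)-F(t_2t_1^{-m_2},t_3t_1^{-m_3},t_4t_1^{-m_4})}{1-t_1^{-1}},
\quad\text{that is,}\quad
\Gamma(t^\nu)=t^\nu\,\frac{\kappa-\kappa^{\mathbf m\cdot\nu}}{1-\kappa}.
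\]
For a finite plane partition $\lambda$ and $\{i,j,k\}=\{2,3,4\}$, the square root and sign rule of \cite{Mon} are
\begin{gather*}
\se^i_\lambda=\Gamma(\sff^i_\lambda),\qquad \sff^i_\lambda=-Z_\lambda+\ol{P_{jk}}Z_\lambda\ol{Z_\lambda},\\
\sigma_i(\lambda)=\sum_{\mu\in\lambda}(1-\mathbf m\cdot\mu)+|\lambda|m_i+n_{jk}(\lambda).
\end{gather*}

We need three properties of $\Gamma$:
\begin{equation}\label{eqn: Gamma}
\rk\Gamma(t^\nu)=\mathbf m\cdot\nu-1,\qquad
\Gamma(\kappa^{-1}\ol F)=-\ol{\Gamma(F)},\qquad
\Gamma(F)^\fix=F^--F^+ .
\end{equation}
The first is clear. For $F=t^\nu$, both sides of the second equal $t^{-\nu}(1-\kappa^{1-\mathbf m\cdot\nu})/(1-\kappa)$. For the third, $\Gamma(t^\nu)$ has no constant term unless $t^\nu$ is a power of $\kappa$, and $\Gamma(\kappa^n)=(\kappa^{n+1}-\kappa^{-n})/(1-\kappa)$ has constant term $-1$ for $n\geq0$ and $+1$ for $n<0$.

\begin{lemma}\label{lemma: edge}
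We have $(\sff^i_\lambda)^+=(\sff^i_\lambda)^-=n_{jk}$. In particular, $\se^i_\lambda$ is $\TT$-movable.
\end{lemma}

\begin{proof}
By \eqref{eqn: plus minus} and Lemma \ref{lemma: count} with $(A,B,C)=(\{j,k\},\varnothing,\{i\})$, we have $(\sff^i_\lambda)^+=-n_{234}+(n_{jk}+n_{234})$ and $(\sff^i_\lambda)^-=n_{jk}$. Then $(\se^i_\lambda)^\fix=0$ by \eqref{eqn: Gamma}.
\end{proof}

\begin{theorem}\label{thm: edge}
For every finite plane partition $\lambda$, the class $(-1)^{\sigma_i(\lambda)}e^\TT(-\se^i_\lambda)$ is independent of $i\in\{2,3,4\}$.
\end{theorem}

\begin{proof}
Again it is enough to compare $i=4$ with $i=3$. We have
\[
\sff^4_\lambda-\sff^3_\lambda=W+\kappa^{-1}\ol W,\qquad W=(t_4^{-1}-t_3^{-1})Z_\lambda\ol{Z_\lambda}.
\]
Applying $\Gamma$ to this identity gives $\se^4_\lambda-\se^3_\lambda=\Gamma(W)-\ol{\Gamma(W)}$. Applying $(\cdot)^+$ to it gives $W^++W^-=n_{23}-n_{24}$, by \eqref{eqn: plus minus} and Lemma \ref{lemma: edge}. By \eqref{eqn: Gamma}, each ordered pair of boxes contributes $m_3-m_4$ to $\rk\Gamma(W)$, and
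\begin{align*}
\rk\Gamma(W)-\Gamma(W)^\fix&=|\lambda|^2(m_3-m_4)+W^+-W^-\\
&\equiv|\lambda|(m_4-m_3)+n_{23}-n_{24}\pmod 2 .
\end{align*}
The last expression is $\sigma_4(\lambda)-\sigma_3(\lambda)$. Now apply \eqref{eqn: sign}.
\end{proof}

\section{Refinements}

\subsection{\texorpdfstring{$K$}{K}-theoretic and elliptic invariants}
The refined invariants of \cite[Sec.~3]{Mon} are obtained by adjoining square roots of the characters of $\TT$ and replacing $e^\TT(t^\mu)$ by
\[
[t^\mu]=t^{\mu/2}-t^{-\mu/2}\qquad\text{or}\qquad
\theta[t^\mu]=-\mathsf p^{1/12}\,[t^\mu]\prod_{n\geq1}(1-t^\mu\mathsf p^n)(1-t^{-\mu}\mathsf p^n),
\]
extended multiplicatively to movable classes. Both expressions change sign under $\mu\mapsto-\mu$, so both satisfy \eqref{eqn: sign}. Apart from multiplicativity, we used no other property of $e^\TT$. Hence Theorems \ref{thm: points}, \ref{thm: curves} and \ref{thm: edge} also hold for $[\,\cdot\,]$ and $\theta[\,\cdot\,]$.

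\subsection{Higher dimensions}
Section \ref{sec: points} extends to finite partitions with $I=\{1,\dots,d\}$, for any even $d\geq4$. On the torus $\{t_1\cdots t_d=1\}$, put
\[
\sv^i_\pi=Z_\pi-\ol{P_{I\setminus\{i\}}}Z_\pi\ol{Z_\pi},\qquad \sigma_i(\pi)=|\pi|+n_{I\setminus\{i\}}(\pi).
\]
The proof of Lemma \ref{lemma: points} needs only that $A=I\setminus\{i\}$ has odd size. The proof of Theorem \ref{thm: points}, for two axes $i\neq j$, needs only that $A=I\setminus\{i,j\}$ is nonempty and has even size. So $\sv^i_\pi$ is movable and $(-1)^{\sigma_i(\pi)}e^\TT(-\sv^i_\pi)$ is independent of $i$. Here $\sv^i_\pi$ is a square root of $Z_\pi+\ol{Z_\pi}-\ol{P_I}Z_\pi\ol{Z_\pi}$, the vertex used by Cao-Kool \cite{CK2} for their formal point counts on $\BC^d$ when $d$ is a multiple of $4$.

\end{document}
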